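\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newenvironment{statements}{\begin{compactenum}[\itshape i.)]}{\end{compactenum}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hol}{\mathcal{O}}
\newcommand{\ring}{\mathsf{R}}
\newcommand{\be}{\mathsf{e}}
\newcommand{\bff}{\mathsf{f}}
\newcommand{\word}{\mathsf{c}}
\newcommand{\hoch}{\mathrm{b}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\opnorm}[1]{|\!|\!|#1|\!|\!|}

\title{Borel summable Fréchet algebraic deformation quantization\\ of affine Poisson varieties}
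\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an existence theorem for non-formal star products which needs neither a transitive symmetry nor an explicit formula. Let $X$ be a smooth affine Poisson variety having a filtered quantization with finitely generated commutative associated graded algebra. Then $X$ has a differential star product which is Borel summable for every pair of holomorphic functions. The sum turns $\Hol(X)$ into a nuclear Fréchet algebra and is holomorphic for $\hbar\notin\{0,-1,-\frac12,\ldots\}$. This applies to the smooth reductions of linear phase spaces with flat momentum map and to the generic deformations of all conical symplectic resolutions. In the latter case every formal equivalence class occurs as the asymptotic expansion of a holomorphic family of products on $\Hol(X)$. We also show that on flat space no degree preserving star product converges on all entire functions near $\hbar=0$.
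\end{abstract}

\tableofcontents

\section{Introduction}

Formal star products \cite{bayen} exist on every Poisson manifold and are completely classified \cite{kontsevich}. Much less is known once $\hbar$ is required to be a number. Beiser and Waldmann \cite{bw} proposed to look for Fréchet algebras of functions on which the product is continuous and depends holomorphically on $\hbar$. They carried this out for the Poincaré disk, starting from the product obtained by phase space reduction in \cite{bbew}, and pointed out that non-formal quantization lacks general existence and classification theorems.

The list of examples has grown since. Kraus, Roth, Schötz and Waldmann \cite{krsw} extended the product on the disk to \emph{all} holomorphic functions on its complexification. Schmitt and Schötz \cite{ss} treated the other real forms of this complexification, and Schmitt \cite{schmitt} obtained the corresponding result for semisimple coadjoint orbits of semisimple groups. Constant and linear Poisson structures are dealt with in \cite{ommy,wweyl,esw}, cotangent bundles of Lie groups in \cite{hrw}, and Drinfeld twists in \cite{ehw}. Barmeier and Schmitt \cite{bs} quantize several families of polynomial Poisson structures on affine space by means of reduction systems. A general theory has remained a goal of the subject, see \cite{survey} and the introduction of \cite{heins}. In particular, the known arguments for the disk and for coadjoint orbits use homogeneity and do not extend to other reduced phase spaces.

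In this paper we show that a single feature of the disk suffices: its polynomial observables form a filtered algebra in which commutators lower the degree. We call this a \emph{filtered quantization}, see Definition~\ref{def:filtered}. Put
\[
\Omega=\C\setminus\{0,-1,-\tfrac12,-\tfrac13,\ldots\}.
\]
Up to a factor $2$ these are the allowed values of \cite{bw}. The space $\Hol(X)$ of holomorphic functions always carries the topology of locally uniform convergence.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth irreducible affine Poisson variety with a filtered quantization $\A$. Then there are a star product $\sum_r\hbar^rC_r$ on $X$, with algebraic bidifferential operators $C_r$, and products $\star_\hbar$ on $\Hol(X)$ for $\hbar\in\Omega$, such that the following holds.
\begin{statements}
\item $(\Hol(X),\star_\hbar)$ is a Fréchet algebra with unit $1$, and $f\star_\hbar g$ is holomorphic in $\hbar\in\Omega$.
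\item For all $f,g\in\Hol(X)$ the series $B(t)=\sum_rt^rC_r(f,g)/r!$ converges near $0$ and continues analytically along $[0,\infty)$. For $\operatorname{Re}\hbar>0$ one has
\[
f\star_\hbar g=\frac1\hbar\int_0^\infty\E^{-t/\hbar}B(t)\,\mathrm{d}t .
\]
\item $(\Hol(X),\star_\hbar)$ is isomorphic to a completion of the specialization of $\A$ at $\hbar$ which involves no choice of generators or basis.
\item If $\A$ is Hermitian and $\hbar$ is real, complex conjugation is a $^*$-involution for $\star_\hbar$.
\end{statements}
\end{theorem}

The second statement says that the non-formal product is \emph{determined} by the formal one. The theorem covers the generic deformations of all conical symplectic resolutions, among them quiver varieties, hypertoric varieties and Slodowy varieties. If one drops the requirement that the $C_r$ be bidifferential, it holds for singular $X$ as well. In that form it includes all reductions of a linear phase space by a torus, and hence all compact toric symplectic manifolds.

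The proof has two independent parts. The first is an estimate for the normal form of a word in $\A$, combining rewriting as in \cite{bergman,bs} with the weighted norms of Grauert's division theorem \cite{grauert}. We add a weight which charges a word of degree $N$ a factor $\E^{\theta/N}$ for each transposition needed to order it. This gives the growth rate which the Pochhammer symbols of \cite{bbew,bw} are able to absorb. The resulting product has non-local coefficients. The second part makes them bidifferential by an \emph{entire} family of automorphisms of $\Hol(X)$, which cannot affect summability. It rests on an interpolation theorem for differential operators with exponential bounds and on a version of the fact that operators are sums of operators of square zero \cite{pt}.

We mention the limits of the result. It does not reach arbitrary Poisson manifolds, and says nothing about compact Riemann surfaces of positive genus. The orders of the $C_r$ are not controlled. We also do not claim that evaluation functionals are positive, as they are in \cite{bw}.

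Section~\ref{sec:general} contains the basic estimate and the completion, and Section~\ref{sec:examples} the examples. In Section~\ref{sec:product} we construct the product in two versions and prove Theorem~\ref{thm:main}. Section~\ref{sec:further} treats symmetries, equivalence classes, the singularity at $\hbar=0$, and positive functionals.

\section{The general construction}\label{sec:general}

\subsection{Filtered quantizations}

Let $\ring=\C[\hbar,\lambda_1,\ldots,\lambda_k]$ with $k\ge0$. The parameters $\lambda$ are only needed for Section~\ref{sec:classes}. We fix an integer $\delta\ge1$.

\begin{definition}\label{def:filtered}
A filtered quantization is a unital associative $\ring$-algebra $\A$ with an exhaustive algebra filtration by $\ring$-submodules $\ring=\A^{(0)}\subseteq\A^{(1)}\subseteq\cdots$, zero in negative degrees, such that
\begin{statements}
\item $\operatorname{gr}\A=\ring\otimes P_\infty$ for a finitely generated commutative graded $\C$-algebra $P_\infty$,
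\item $[\A^{(a)},\A^{(b)}]\subseteq\hbar\,\A^{(a+b-\delta)}$ for all $a,b$.
\end{statements}
It is Hermitian if it has a $^*$-involution which fixes $\hbar$ and the $\lambda_j$ and preserves the filtration and the subalgebra $P_\infty$ of $\operatorname{gr}\A$.
\end{definition}

We write $\A_{\hbar,\lambda}$ for the specialization at a point of $\C\times\C^k$. The algebra $P=\A_{0,0}$ is commutative, and $\frac1{\I\hbar}[\,\cdot\,,\cdot\,]$ induces a Poisson bracket on it. We say that $\A$ quantizes $X=\operatorname{Spec}P$. In the Hermitian case the induced involution of $P$ is called complex conjugation. On the real points of $X$ it is the pointwise one.

Choose $x_i\in\A^{(d_i)}$, $i=1,\ldots,m$, lifting homogeneous generators $t_i$ of $P_\infty$ of degrees $d_i\ge1$. In the Hermitian case we take $x_i^*=x_i$. For $\alpha\in\N_0^m$ let $|\alpha|=\sum d_i\alpha_i$, and order the multiindices first by $|\alpha|$ and then lexicographically. The relations of $P_\infty$ have a finite Gröbner basis
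\[
t^{\beta_j}=\sum_{\gamma\prec\beta_j,\ |\gamma|=|\beta_j|}a_{j\gamma}t^\gamma .
\]
After replacing $x_i$ by $x_i/r_i$ with $r_1\gg\cdots\gg r_m\gg1$ we may assume
\begin{equation}\label{eq:quarter}
\sum\nolimits_\gamma|a_{j\gamma}|\le\tfrac14\quad\text{for all }j .
\end{equation}
A multiindex is \emph{standard} if it lies in none of the sets $\beta_j+\N_0^m$. The standard monomials form a basis of $P_\infty$.

\subsection{The basis and the structure constants}

A word $u$ in the $x_i$ has a content $\alpha\in\N_0^m$, which counts its letters, and a degree $|u|=|\alpha|$. As reference word of content $\alpha$ we take
\[
\word(\alpha)=x_1^{\lfloor\alpha_1/2\rfloor}\cdots x_m^{\lfloor\alpha_m/2\rfloor}\;\Big(\prod_{\alpha_i\text{ odd}}x_i\Big)\;x_m^{\lfloor\alpha_m/2\rfloor}\cdots x_1^{\lfloor\alpha_1/2\rfloor},
\]
with the middle product in increasing order. Let $\bff_\alpha$ be the mean of $\word(\alpha)$ and its reversed word. In the Hermitian case $\bff_\alpha^*=\bff_\alpha$. For standard $\alpha$ with $|\alpha|\le N$, both the $\word(\alpha)$ and the $\bff_\alpha$ form an $\ring$-basis of $\A^{(N)}$. Expansions in these bases always run over standard multiindices. On $\A_{\hbar,\lambda}$ we use the norms
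\[
\Big\|\sum a_\alpha\bff_\alpha\Big\|_\rho=\sum|a_\alpha|\rho^{|\alpha|},\qquad\rho\ge1 .
\]

\begin{lemma}\label{lem:core}
There is a $\theta_0\in(0,1]$, and for every $T\ge1$ a constant $C\ge1$, with the following property. Let $N\ge1$, $0<\theta\le\theta_0$ and $|\hbar|,|\lambda|\le T$, and assume
\begin{equation}\label{eq:rho}
\rho\ge C,\qquad\rho^\delta\ge CN|\hbar|/\theta .
\end{equation}
Then every word $u$ of degree at most $N$ satisfies $\norm{u}_\rho\le2\E^{\theta N}\rho^{|u|}$ in $\A_{\hbar,\lambda}$.
\end{lemma}

\begin{proof}
In $\A$ we have finitely many relations
\begin{align}
x_ix_j&=x_jx_i+\hbar\cdot(\text{words of degree}\le d_i+d_j-\delta),\label{eq:swap}\\
\word(\beta_j)&=\sum\nolimits_\gamma a_{j\gamma}\word(\gamma)+(\text{words of degree}<|\beta_j|),\label{eq:reduce}
\end{align}
where the brackets denote fixed $\ring$-linear combinations. All words below have degree, and hence length, at most $N$.

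Let $d(u)\le N^2$ be the least number of transpositions of adjacent letters which turn $u$ into its reference word. The transposition distance of two words of equal content is the number of inversions of the bijection matching equal letters in their order. It is therefore unchanged if the same letter is put in front of both. Moving a letter to the front takes at most $N$ transpositions, and passing from $x_i\word(\alpha)$ to its reference word takes at most $2N$. Thus inserting or deleting a letter changes $d$ by at most $3N$. Consequently there is a $b\ge1$, depending only on the relations, such that $d$ changes by at most $bN$ if a word occurring in the relations is inserted, or is exchanged for another one. We set $\theta_0=(\log2)/b$ and
\[
W(u)=\rho^{|u|}\E^{\theta d(u)/N}.
\]
The second factor changes by at most a factor $2$ under these operations. The weight of a combination $\sum a_uu$ is $\sum|a_u|W(u)$. By \eqref{eq:swap} and \eqref{eq:rho}, transposing two adjacent letters in $u$ produces a remainder of lower degree and of weight at most
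\begin{equation}\label{eq:remainder}
C_1|\hbar|\rho^{-\delta}W(u)\le\frac{C_1\theta}{CN}W(u).
\end{equation}
Here $C_1$, and $C_2$ below, depend only on $T$ and the relations.

Let $|\cdot|_\rho$ be defined like $\norm{\cdot}_\rho$, but with the basis $\word(\alpha)$. We claim that $|u|_\rho\le W(u)$ if $C$ is large. We use induction on the content of $u$ and, for fixed content, on $d(u)$. It suffices to write $u$ as a combination of earlier words of weight at most $W(u)$.

If $d(u)>0$, one transposition leads to a word of weight $\E^{-\theta/N}W(u)\le(1-\frac\theta{2N})W(u)$. For $C\ge2C_1$ the gain pays for the remainder \eqref{eq:remainder}. If $u=\word(\alpha)$ with $\alpha$ standard, the claim is an equality. Finally, let $u=\word(\alpha'+\beta_j)$. At most $bN$ transpositions lead to $\word(\alpha')\word(\beta_j)$, through words of weight at most $2W(u)$. Then we apply \eqref{eq:reduce} to the second factor. By \eqref{eq:quarter} and \eqref{eq:remainder} the result has weight at most
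\[
\Big(\frac{2bC_1}{C}+\frac12+\frac{C_2}\rho\Big)W(u).
\]
This proves the claim.

The word $\word(\alpha)$ is reversed by at most $m^2$ transpositions. So the claim and \eqref{eq:remainder} give $|\bff_\alpha-\word(\alpha)|_\rho\le\frac12\rho^{|\alpha|}$ as soon as $C\ge m^2\E^{m^2}C_1$. Hence $\norm{a}_\rho\le2|a|_\rho$ in degrees at most $N$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:estimate}
After multiplying each $x_i$ by $\rho_0^{-d_i}$, for a suitable $\rho_0\ge1$, the following holds for all words $u$ of degree $N\ge1$.
\begin{statements}
\item For every $T$ there is a $C$ with $\norm{u}_\rho\le(C\rho)^N$ whenever $|\hbar|,|\lambda|\le T$ and $\rho^\delta\ge1+N|\hbar|$.
\item If $|\lambda|\le1$ and $|\hbar|\le N^{-2}$, then $\norm{u}_1\le6$.
\end{statements}
The same bounds hold for $\bff_\alpha\bff_\beta$ with $N=|\alpha|+|\beta|$.
\end{proposition}

\begin{proof}
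For the second part apply the lemma with $T=1$, $\theta=\theta_0/N$ and $\rho=\rho_0=C/\theta_0$. The rescaling turns $\rho_0^{-N}\norm{u}_{\rho_0}$ into $\norm{u}_1$. It preserves \eqref{eq:quarter}, so the lemma applies to the new generators too. Using it with $\theta=\theta_0$ and with $C\rho/\theta_0$ in place of $\rho$ gives the first part. Finally, $\bff_\alpha\bff_\beta$ is a mean of four words.
\end{proof}

We keep this normalization from now on.

\subsection{The completion}

For $a\in\A_{\hbar,\lambda}$ and $R\ge1$ let
\[
p_R(a)=\inf\Big\{\sum\nolimits_u|a_u|R^{|u|}(|u|!)^{1/\delta}\;\Big|\;a=\sum\nolimits_ua_uu\Big\},
\]
where the infimum is taken over all expressions by words.

\begin{theorem}\label{thm:completion}
Let $(\hbar,\lambda)\in\C\times\C^k$.
\begin{statements}
\item The seminorms $p_R$ are equivalent to the norms $q_R(\sum a_\alpha\bff_\alpha)=\sum|a_\alpha|R^{|\alpha|}(|\alpha|!)^{1/\delta}$.
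\item The completion $\widehat\A_{\hbar,\lambda}$ is a nuclear Fréchet algebra with absolute basis $\{\bff_\alpha\}$.
\item Filtration preserving unital homomorphisms between such algebras, for the same $\delta$, are continuous. In particular the topology does not depend on the generators.
\end{statements}
\end{theorem}

\begin{proof}
Clearly $p_R\le q_R$. For a word of degree $N$, Proposition~\ref{prop:estimate} with $\rho^\delta=N(1+|\hbar|)$ gives $q_R(u)\le R^N\norm{u}_\rho\le(C'R)^N(N!)^{1/\delta}$. Thus $q_R\le p_{C'R}$. From $(a+b)!\le2^{a+b}a!\,b!$ we get $p_R(ab)\le p_{2R}(a)p_{2R}(b)$. Nuclearity follows from $\sum_\alpha2^{-|\alpha|}<\infty$ by the Grothendieck--Pietsch criterion. A filtration preserving homomorphism $\varphi$ maps $x_i$ to a combination of words of degree at most $d_i$. If $C\ge1$ bounds the sums of the absolute values of the coefficients, then
\begin{equation}\label{eq:functorial}
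p_R(\varphi(a))\le p_{CR}(a).\qedhere
\end{equation}
\end{proof}

In $P$ the element $\bff_\alpha$ becomes the monomial $\be_\alpha=x^\alpha$. Let $P_N$ be the span of the $\be_\alpha$ with $|\alpha|\le N$. By Proposition~\ref{prop:estimate} every monomial of degree $N$, standard or not, has $\norm{\cdot}_R\le6R^N$. Hence
\begin{equation}\label{eq:pointwise}
\norm{fg}_R\le6\norm{f}_R\norm{g}_R\qquad(f,g\in P).
\end{equation}

\begin{lemma}\label{lem:hol}
The completion of $P$ with respect to the norms $\norm{\cdot}_R$, $R\ge1$, is $\Hol(X)$.
\end{lemma}

\begin{proof}
Write $P=\C[z_1,\ldots,z_m]/I$. By the bound on monomials, the quotient map extends to a continuous map $\nu$ from $\Hol(\C^m)$ to the completion. It has the continuous section $s\colon\be_\alpha\mapsto z^\alpha$. If $\nu F=0$ and polynomials $F_j$ tend to $F$, then so do the elements $F_j-s\nu F_j$ of $I$. Thus $\ker\nu=\overline I$. By Cartan's Theorem~B we have $\overline I=I\Hol(\C^m)$, and the quotient is $\Hol(X)$.
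\end{proof}

\section{Examples: reductions and symplectic resolutions}\label{sec:examples}

Our examples all arise in the same way. Give $\hbar$ the degree $\delta$ and the $\lambda_j$ positive degrees. Let $\A=\bigoplus_{N\ge0}\A_N$ be a graded $\ring$-algebra with $\A_0=\C$ which is free over $\ring$. Assume that $\A/\hbar\A$ is commutative and that $P_\infty=\A/(\hbar,\lambda)$ is finitely generated. Then $\A^{(N)}=\ring\A_0+\cdots+\ring\A_N$ is spanned by the members of degree at most $N$ of a homogeneous basis, and Definition~\ref{def:filtered} is satisfied. That definition is invariant under translations of $\lambda$. So \emph{every} fibre $X_\lambda=\operatorname{Spec}\A_{0,\lambda}$ has a filtered quantization.

The simplest cases are the Weyl algebra, with $\delta=2$, and the homogenized enveloping algebra of a finite-dimensional Lie algebra, with $\delta=1$. Here Theorem~\ref{thm:completion} gives the factorial weights known from \cite{ommy,wweyl,esw}.

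\subsection{Phase space reduction}\label{sec:reduction}

Let a compact Lie group $K$ act linearly and symplectically on $\mathbb R^{2n}$. Let $G$ be its complexification and $\mu\colon\C^{2n}\to\mathfrak g^*$ the complexified quadratic momentum map. We assume that $\mu$ is flat. This is automatic for a torus acting with finite kernel. Indeed, $\mu$ is then the flat map $(z,w)\mapsto(z_1w_1,\ldots,z_nw_n)$ followed by a linear surjection.

Let $\mathcal W$ be the Weyl algebra over $\C[\hbar]$ and $\hat\mu$ the symmetrically ordered momentum map, and let $\lambda$ run through $(\mathfrak g^*)^G$. With $\hbar$ and $\lambda$ in degree $2$ we put
\[
\A=\Big(\mathcal W[\lambda]\Big/\sum\nolimits_{\xi\in\mathfrak g}\mathcal W[\lambda]\big(\hat\mu(\xi)-\lambda(\xi)\big)\Big)^G .
\]
The quotient is the zeroth homology of a Chevalley--Eilenberg complex of free graded $\ring$-modules. Modulo $(\hbar,\lambda)$ this is the Koszul complex of $\mu$, which has no higher homology by flatness. Hence the quotient is free over $\ring$, and so is its direct summand $\A$. We obtain filtered quantizations of all $X_\lambda=\mu^{-1}(\lambda)/\!/G$. For real $\lambda$ they are Hermitian, and the Marsden--Weinstein quotient lies among the real points of $X_\lambda$. The variety $X_\lambda$ is smooth if $G$ acts freely on $\mu^{-1}(\lambda)$.

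The Poincaré disk is the case of $K=\mathrm U(1)$ with momentum map $|z^0|^2-|z^1|^2-\cdots-|z^n|^2$. Every compact toric symplectic manifold occurs by Delzant's construction, though its complexification may be singular away from the manifold itself.

\subsection{Conical symplectic resolutions}\label{sec:resolutions}

Let $Y$ be a conical symplectic resolution whose symplectic form has weight $\delta$. We use the following facts, due to Kaledin, Namikawa, Bezrukavnikov--Kaledin and Losev; see \cite[Sect.~2 and~3]{bpw} and \cite{losev}. The variety $Y$ has a universal Poisson deformation over $H^2(Y,\C)$. It is topologically trivial, the symplectic form of the fibre over $\lambda$ has class $\lambda$, and the generic fibre $X_\lambda$ is smooth, irreducible and affine. The functions on the total space have a graded quantization $\A$, free over $\C[\hbar]\otimes\C[H^2(Y,\C)]$, with $\A/(\hbar,\lambda)=\C[Y]$.

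So Theorem~\ref{thm:main} applies to $X_\lambda$. For cotangent bundles of flag varieties these are the complex semisimple coadjoint orbits. For quiver varieties they include the smoothings of Kleinian singularities and the Calogero--Moser spaces.

\section{The star product on holomorphic functions}\label{sec:product}

By a \emph{sector} we mean a set $\{0<|\hbar|\le T,\ |\arg\hbar|\le\pi-\epsilon\}$. We call a holomorphic family $\star_\hbar$ of products on $\Hol(X)$ \emph{summable}, with coefficients $C_j$, if for every sector there is an $A$, and then for every $R$ there are $C$ and $R'$, such that
\begin{equation}\label{eq:gevrey}
\Big\|f\star_\hbar g-\sum_{j<r}\hbar^jC_j(f,g)\Big\|_R\le C\,A^r\,r!\,|\hbar|^r\norm{f}_{R'}\norm{g}_{R'}
\end{equation}
on the sector, for all $r\ge0$. Every disk $\operatorname{Re}(1/\hbar)>1/T$ lies in a sector. So by the Watson--Nevanlinna theorem \cite{sokal}, \eqref{eq:gevrey} implies the second statement of Theorem~\ref{thm:main}.

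A linear map $T\colon P\to P$ is called \emph{tempered} if, for some $c$ and all $N$ and $\alpha$,
\[
TP_N\subseteq P_{N+c}\quad\text{and}\quad\norm{T\be_\alpha}_1\le c(1+|\alpha|)^c .
\]
For bilinear maps we use the sum of the two degrees. Tempered maps are closed under composition and extend continuously to $\Hol(X)$. The pointwise product is tempered by \eqref{eq:pointwise}, and so are algebraic vector fields by the Leibniz rule. If $X$ is smooth, all algebraic differential and bidifferential operators are therefore tempered.

\subsection{First version}

In this subsection $X$ may be singular. For $\hbar\in\Omega\cup\{0\}$ we define
\[
w_N(\hbar)=\prod_{1\le j\le N/\delta}(1+j\hbar),\qquad
Q\colon P\longrightarrow\A_{\hbar,\lambda},\quad Q\be_\alpha=\frac{\bff_\alpha}{w_{|\alpha|}(\hbar)},
\]
and $f\star'_{\hbar,\lambda}g=Q^{-1}(Qf\cdot Qg)$. The Taylor series of $\star'_{\hbar,0}$ at $\hbar=0$ is a formal star product for the Poisson bracket of $P$, in general not a differential one.

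\begin{theorem}\label{thm:first}
Let $\A$ be a filtered quantization of $X$.
\begin{statements}
\item For $\hbar\in\Omega$ the map $Q$ extends to an isomorphism $\Hol(X)\to\widehat\A_{\hbar,\lambda}$. The resulting product $\star'_{\hbar,\lambda}$ on $\Hol(X)$ is holomorphic on $\Omega\times\C^k$.
\item This product is summable, locally uniformly in $\lambda$.
\item Its Taylor coefficients in $(\hbar,\lambda)$ at the origin are tempered.
\item In the Hermitian case $\overline{f\star'_{\hbar,\lambda}g}=\bar g\star'_{\bar\hbar,\bar\lambda}\bar f$.
\end{statements}
\end{theorem}

\begin{proof}
Let $|\hbar|,|\lambda|\le T$ and $N\ge1$, and suppose that
\begin{equation}\label{eq:good}
|1+j\hbar|\ge c(1+j|\hbar|)\quad\text{for }1\le j\le N .
\end{equation}
This holds with $c>0$ independent of $N$ on compact subsets of $\Omega$, on sectors, and on the disk $|\hbar|\le\frac1{2N}$. Put $\rho_a=(1+a|\hbar|)^{1/\delta}$. For $1\le a\le N$ and $l=\lfloor a/\delta\rfloor$ we have $1+j|\hbar|\ge\frac ja\rho_a^\delta$ if $j\le l$. Moreover, $l!/a^l\ge\E^{-a}$ and $\rho_a^{\delta l}\ge\rho_a^a/(1+aT)$. Therefore
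\begin{equation}\label{eq:w}
C^{-a}\rho_a^a\le|w_a(\hbar)|\le\rho_a^a\qquad(0\le a\le N),
\end{equation}
where $C$ depends only on $c$ and $T$. For fixed $\hbar\in\Omega$ this says that $|w_a|$ and $(a!)^{1/\delta}$ agree up to exponential factors. So $Q$ is an isomorphism by Theorem~\ref{thm:completion} and Lemma~\ref{lem:hol}.

Now let $|\alpha|=a$, $|\beta|=b$, $N=a+b$ and $F(\hbar)=\be_\alpha\star'_{\hbar,\lambda}\be_\beta$. Since $(a/N)^a(b/N)^b\ge2^{-N}$, we have $\rho_a^a\rho_b^b\ge2^{-N}\rho_N^N$. Together with \eqref{eq:w} and Proposition~\ref{prop:estimate} this gives
\begin{equation}\label{eq:exp}
\norm{F(\hbar)}_1\le\frac{\norm{\bff_\alpha\bff_\beta}_{\rho_N}}{|w_aw_b|}\le C^N
\end{equation}
with a new constant. As $F(\hbar)\in P_N$, we get $\|f\star'_{\hbar,\lambda}g\|_R\le\norm{f}_{CR}\norm{g}_{CR}$ locally uniformly on $\Omega\times\C^k$. Holomorphy follows by approximating $f$ and $g$ by polynomials.

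Cauchy's estimate on $|\hbar|\le\frac1{2N}$ bounds the Taylor coefficients of $F$ by $\norm{F_j}_1\le C^N(2N)^j$. It follows that on a sector
\[
\Big\|F(\hbar)-\sum_{j<r}\hbar^jF_j\Big\|_1\le3C^N(4N|\hbar|)^r\le3(\E C)^N4^r\,r!\,|\hbar|^r .
\]
For $4N|\hbar|\le1$ one sums the tail of the series. Otherwise one estimates $F(\hbar)$ by \eqref{eq:exp} and the $r$ terms separately. This proves \eqref{eq:gevrey}.

For $|\hbar|\le\frac1{2N^2}$ all $|w_a|$ with $a\le N$ lie between $\frac12$ and $2$. By the second part of Proposition~\ref{prop:estimate}, $\norm{F}_1$ is bounded there by an absolute constant if $|\lambda|\le1$. So the coefficient of $\hbar^r$ times any monomial in $\lambda$ is $O(N^{2r})$, which is the third statement. The last one follows from $\bff_\alpha^*=\bff_\alpha$.
\end{proof}

\subsection{Interpolation by differential operators}

For the rest of the section $X$ is smooth and irreducible of dimension $n\ge1$. Differential operators are algebraic. A family $D_N$, $N\ge1$, of them is \emph{moderate} if for every compact $K$ there are a compact $K'$ and a constant $C$ with
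\[
\sup\nolimits_K|D_Nf|\le C^N\sup\nolimits_{K'}|f|\qquad(f\in\Hol(X)).
\]
If the family has further indices, the bound is to be uniform in them. Moderate families are stable under composition and under replacing $N$ by a multiple. The aim of this subsection is the following result.

\begin{proposition}\label{prop:interpolation}
There is a moderate family $D_{N,\alpha}$, indexed by the standard $\alpha$ with $|\alpha|\le N$, such that for $f=\sum f_\beta\be_\beta\in P_N$ the function $D_{N,\alpha}f$ is constant and equal to $f_\alpha$.
\end{proposition}

We need a bound for divided powers of a vector field with poles.

\begin{lemma}\label{lem:poles}
Let $Z$ be a smooth irreducible affine variety, $q\ne0$ a regular function, and $\partial$ a rational vector field with $q\partial$ regular. Then $h\mapsto\frac1{l!}q^{a+2l}\partial^l(h/q^a)$ is a regular differential operator. For every compact $K$ there are $C$ and a compact $K'$ such that its values on $K$ are bounded by $C^{a+l}\sup_{K'}|h|$, for all $a,l\ge0$.
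\end{lemma}

\begin{proof}
Each application of $\partial$ raises the power of $q$ in the denominator by at most two. On a compact subset of $\{q\ne0\}$ the flow of $\partial$ exists for small complex times, and the bound is Cauchy's estimate. Every point of $Z$ has a coordinate neighbourhood $\{|z_1|\le\epsilon,\,|z'|\le\epsilon'\}$ in which $q\neq0$ for $|z_1|=\epsilon$. The maximum principle thus extends the bound to all compact sets.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:interpolation}]
Fix a point $y\in X$. The operator will be a composition of three.

\emph{Step 1: There is a moderate family $L_{N,\alpha}$ with $L_{N,\alpha}P_N\subseteq P_{cN}$, for some integer $c$, and $(L_{N,\alpha}f)(y)=f_\alpha$ for $f\in P_N$.}

Choose vector fields $v_1,\ldots,v_n$ forming a basis at $y$. The composition of their flows is a chart around $y$. In this chart $f$ has the Taylor coefficients $(L_\gamma f)(y)$, where $L_\gamma=v_n^{\gamma_n}\cdots v_1^{\gamma_1}/\gamma!$. By Cauchy's estimate the $L_\gamma$ with $\sum\gamma_i\le c'N$ are moderate for every fixed $c'$, and they raise degrees by $O(N)$.

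Let $B$ and $B'$ be the closed coordinate polydisks of small radii $\eta$ and $2\eta$. The Bernstein--Walsh inequality on an irreducible algebraic variety \cite{sadullaev} states that for every compact $K$ there is a $C$ with $\sup_K|f|\le C^N\sup_B|f|$ for all $f\in P_N$. The Taylor terms of order greater than $c'N$ contribute at most $C(2/3)^{c'N}\sup_{B'}|f|$ on $B$. For large $c'$ this is at most $\frac12\sup_B|f|$. Using the inequality once more, together with Lemma~\ref{lem:hol}, we obtain
\[
\norm{f}_1\le C^N\sum_{\sum\gamma_i\le c'N}|(L_\gamma f)(y)|\qquad(f\in P_N).
\]
By the Hahn--Banach theorem $f_\alpha=\sum_\gamma b_\gamma(L_\gamma f)(y)$ on $P_N$, with $|b_\gamma|\le C^N$. Put $L_{N,\alpha}=\sum b_\gamma L_\gamma$.

\emph{Step 2: There are $0\ne\Delta\in P$ and a moderate family $E_N$ with $E_Nf=f(y)\Delta^N$ for $f\in P_N$.}

Let $\Bbbk=\C(X)$. The variety $X_\Bbbk$ has two distinct rational points: the constant point $y$ and the point $x$ given by the diagonal. By Bertini's theorem \cite{ka} there is a geometrically integral curve in $X_\Bbbk$ which passes through both and is smooth at both. Let $\Gamma$ be its smooth projective model. Elements of $P_N$ have poles on $\Gamma$ only at the points at infinity, of order at most $c_0N$.

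Since $\Gamma\setminus\{x\}$ is affine, it has a regular function $g$ with $g(y)=1$ which vanishes to order at least $c_0$ at the points at infinity. Let $\omega$ be a differential on $\Gamma$ whose only poles are simple ones at $x$ and $y$, with residue $1$ at $y$. For $f\in P_N$ the form $fg^N\omega$ has no poles except at $x$ and $y$. Write $g=\tau^{-a}u$ and $\omega=-v\,\mathrm d\tau/\tau$, with a uniformizer $\tau$ at $x$ and $u,v$ regular at $x$. The residue theorem gives
\begin{equation}\label{eq:residue}
f(y)=\frac1{(aN)!}\,\partial_\tau^{aN}\big(fu^Nv\big)(x).
\end{equation}
The local ring of $\Gamma$ at $x$ is a quotient of the local ring of $X\times X$ along the diagonal. So $u$ and $v$ lift to rational functions on $X\times X$. By smoothness $\partial_\tau$ lifts to a rational vector field $\partial$ along the second factor. There is a regular function $q$, not identically zero on the diagonal, such that $qu$, $qv$ and $q\partial$ are regular. Define
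\[
E_Nf=\frac{q^{(2a+2)N}}{(aN)!}\,\partial^{aN}\big(\mathrm{pr}_2^*f\cdot u^Nv\big)\Big|_{\text{diagonal}} .
\]
By Lemma~\ref{lem:poles} this is a moderate family of differential operators on $X$. By \eqref{eq:residue} it has the required property, with $\Delta$ the restriction of $q^{2a+2}$ to the diagonal.

\emph{Step 3: There is a moderate family $B_N$ with $B_N(\Delta^N)=1$.}

Let $z\in X$ and choose $s\colon X\to\C^n$ étale at $z$. As $\Delta$ is algebraic over $\C[s]$, some multiple $h\Delta$ with $h\in P$ is a nonzero polynomial in $s$. After a linear change of $s$ and a rescaling of $h$, it is monic in $s_1$, of degree $l$ say. Choose $q\in P$ with $q(z)\ne0$ such that $q\,\partial/\partial s_1$ is regular. The operators
\[
f\longmapsto\frac{q^{2lN}}{(lN)!}\Big(\frac\partial{\partial s_1}\Big)^{lN}(h^Nf)
\]
are moderate by Lemma~\ref{lem:poles}, and they send $\Delta^N$ to $p^N$, where $p=q^{2l}$. As $z$ varies, finitely many such functions $p_1,\ldots,p_\nu$ satisfy a relation $\sum b_ip_i=1$ in $P$. Its $\nu N$-th power has the form $\sum b_{i,N}p_i^N=1$, with $b_{i,N}$ bounded by $C^N$ on each compact set. The corresponding combination of the operators is $B_N$.

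Now $D_{N,\alpha}=B_{cN}E_{cN}L_{N,\alpha}$ has all the required properties.
\end{proof}

By Lemma~\ref{lem:hol} there is for each $R\in\N$ an $R'\ge1$ with $\norm{D_{N,\alpha}f}_R\le R'^N\norm{f}_{R'}$. We fix
\[
\sigma(R)=2RR'^2\quad\text{and}\quad\opnorm{T}_R=\sup\nolimits_\beta\norm{T\be_\beta}_R\,\sigma(R)^{-|\beta|}.
\]
These norms are finite on tempered operators. It is essential that $\sigma$ does not depend on the operator to be approximated in the next statement.

\begin{corollary}\label{cor:approx}
For every tempered $T$ there are differential operators $D_N$ which agree with $T$ on $P_N$ and satisfy $\opnorm{D_N-T}_R\to0$ for all $R$.
\end{corollary}

\begin{proof}
Put $D_N=\sum_{|\alpha|\le N}(T\be_\alpha)D_{N,\alpha}$. For $|\beta|>N$, \eqref{eq:pointwise} shows that $\norm{(D_N-T)\be_\beta}_R$ is bounded by $(RR'^2)^{|\beta|}$ times a polynomial in $|\beta|$ which is independent of $N$. For $|\beta|\le N$ it vanishes.
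\end{proof}

\subsection{Second version}

Smallness of all $\opnorm{T}_R$ does not make $1+T$ invertible, because these norms allow a loss of radius. We get around this with operators of square zero. In the Hermitian case an operator is called \emph{real} if it commutes with complex conjugation.

\begin{lemma}\label{lem:square}
There are linear maps $Z_0,\ldots,Z_3$ from the space of tempered operators to itself with
\[
\sum\nolimits_aZ_a(M)=M,\qquad Z_a(M)Z_a(M')=0,\qquad\norm{Z_a(M)f}_R\le C_R\opnorm{M}_R\norm{f}_{2R\sigma(R)} .
\]
They preserve reality and the property $M1=0$.
\end{lemma}

\begin{proof}
Enumerate the basis as $\be_0=1,\be_1,\be_2,\ldots$ with nondecreasing degrees $n_j$. The Hilbert series of $P_\infty$ gives $\dim P_N=\kappa N^n+O(N^{n-1})$ with $\kappa>0$. Hence $n_j=(j/\kappa)^{1/n}+O(1)$. By concavity there is a constant $c_0$ with
\begin{equation}\label{eq:shift}
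n_{i+l}-n_{j+l}\le\max(n_i-n_j,0)+c_0\quad\text{for all }i,j,l .
\end{equation}
Let $U\be_j=\be_{j+1}$, and let $V$ be the backward shift, so that $VU=1$ and $V\be_0=0$. Both are tempered, and bounded for each $\norm{\cdot}_R$. Set
\[
Y=\sum_{l\ge0}U^lMV^l,\qquad\text{that is}\qquad Y\be_j=\sum_{l=0}^jU^lM\be_{j-l}.
\]
Then $Y-UYV=M$. By \eqref{eq:shift} the operator $Y$ is tempered, and
\[
\norm{Y\be_j}_R\le\sum_{l=0}^jR^{n_j+c_0}\norm{M\be_{j-l}}_R\le(j+1)R^{c_0}(R\sigma(R))^{n_j}\opnorm{M}_R .
\]
Here $j+1$ is bounded by a constant times $2^{n_j}$.

Let $\pi_0$ and $\pi_1$ be the projections onto the basis vectors with even and odd index. For $a=0,1$ put
\[
Z_a(M)=(1+U)\,\pi_aY\pi_a\,(1-V).
\]
Then $Z_a(M)Z_a(M')=0$, because $\pi_a(1-V)(1+U)\pi_a=\pi_a(U-V)\pi_a=0$. The parity preserving part of $Z_0(M)+Z_1(M)$ equals that of $Y-UYV=M$. So $\widetilde M=M-Z_0(M)-Z_1(M)$ reverses parity, and we take $Z_2(M)=\pi_0\widetilde M\pi_1$ and $Z_3(M)=\pi_1\widetilde M\pi_0$. The remaining assertions can be read off from these formulas.
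\end{proof}

\begin{lemma}\label{lem:formal}
Let $\star'$ be a formal star product on $P$ with tempered coefficients. Then there is a formal equivalence $S=1+\sum_{r\ge1}\hbar^rS_r$ from $\star'$ to a differential star product, with $S_r$ tempered and $S_r1=0$. If $\star'$ is Hermitian, $S$ can be chosen real.
\end{lemma}

\begin{proof}
On a smooth affine variety the inclusion of the polydifferential cochains into all Hochschild cochains is a quasi-isomorphism \cite{hkr,yekutieli}. Suppose that the coefficients $C_1,\ldots,C_{r-1}$ are bidifferential. By associativity the Hochschild coboundary $\hoch C_r$ is polydifferential. Hence $C_r=B+\hoch T$ with $B$ bidifferential and $T$ linear. Subtracting a multiplication operator we arrange $T1=0$. In the Hermitian case we average over the involution $B\mapsto\big((f,g)\mapsto\overline{B(\bar g,\bar f)}\big)$ to make $T$ real.

The map $\hoch T=C_r-B$ is tempered. Iterating
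\[
T(x_ig)=x_iTg+g\,Tx_i-\hoch T(x_i,g)
\]
expresses $T\be_\alpha$ as a sum of at most $|\alpha|$ terms $g'\big(g\,Tx_i-\hoch T(x_i,g)\big)$, with monomials satisfying $g'x_ig=\be_\alpha$. By \eqref{eq:pointwise}, $T$ is tempered. The equivalence $1+\hbar^rT$ replaces $C_r$ by $B$ and keeps all coefficients tempered. Induction on $r$ finishes the proof.
\end{proof}

The series $S$ need not converge in any sense. The next result replaces it by one which converges everywhere.

\begin{theorem}\label{thm:gauge}
Let $\star'$ be a formal star product on $P$ with tempered coefficients. There is an entire family $G(\hbar)$ of continuous linear automorphisms of $\Hol(X)$, with entire inverse, $G(0)=1$ and $G(\hbar)1=1$, such that $G(G^{-1}f\star'G^{-1}g)$ is a differential star product. If $\star'$ is Hermitian, the Taylor coefficients of $G$ can be chosen real.
\end{theorem}

\begin{proof}
We look for $G$ in the form
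\begin{equation}\label{eq:G}
G(\hbar)=\prod_{a=0}^3\big(1+H_a(\hbar)\big),\qquad H_a(\hbar)=\sum_{r\ge1}\hbar^rZ_a(M_r),
\end{equation}
with tempered $M_r$ annihilating $1$. Let $S$ be as in Lemma~\ref{lem:formal}. The coefficient of $\hbar^r$ in $GS^{-1}$ is $M_r+T_r$, where $T_r$ is a polynomial in the coefficients of $S$ and the $Z_a(M_j)$ with $j<r$. In particular $T_r$ is tempered and $T_r1=0$.

By Corollary~\ref{cor:approx} there is a differential operator $D_r$ with $D_r1=0$ such that $M_r=D_r-T_r$ satisfies $\opnorm{M_r}_R\le1/r!$ for $R=1,\ldots,r$. If $T_r$ is real, we replace $D_r$ by its real part. The operator $M_r$ is tempered, so the recursion continues.

By Lemma~\ref{lem:square}, each $H_a(\hbar)$ converges for all $\hbar$ in the operator norm from $\norm{\cdot}_{2R\sigma(R)}$ to $\norm{\cdot}_R$, for every $R$. Moreover $H_a(\hbar)^2=0$. Thus \eqref{eq:G} is entire, with inverse $(1-H_3)\cdots(1-H_0)$. The formal series $GS^{-1}=1+\sum\hbar^rD_r$ consists of differential operators. The transform of $\star'$ by $G$ is the transform by $GS^{-1}$ of the differential star product of Lemma~\ref{lem:formal}. It is therefore differential.
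\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:first} we can apply Theorem~\ref{thm:gauge} to the Taylor series of $\star'_{\hbar,0}$. For $\hbar\in\Omega$ put
\[
f\star_\hbar g=G(\hbar)\big(G(\hbar)^{-1}f\star'_{\hbar,0}G(\hbar)^{-1}g\big).
\]
Then $QG(\hbar)^{-1}$ is an isomorphism onto $\widehat\A_{\hbar,0}$. This gives the first and third statement, and the fourth follows from the reality of $G$. By Cauchy's estimate, $G^{\pm1}$ satisfy the analogue of \eqref{eq:gevrey} even without the factor $r!$. Bounds of the form \eqref{eq:gevrey} are preserved under composition, since $i!\,j!\le(i+j)!$. Hence $\star_\hbar$ is summable. Its coefficients are continuous and bidifferential on $P$, and thus on $\Hol(X)$.
\end{proof}

\section{Further properties}\label{sec:further}

\subsection{Symmetries}

The basis was chosen without regard to symmetries. They survive nevertheless, because the completion is canonical.

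\begin{proposition}
Let a Lie group $H$ act on $\A_{\hbar,\lambda}$ by filtration preserving automorphisms, continuously on each step of the filtration. Then $H$ acts smoothly on $\widehat\A_{\hbar,\lambda}$ by continuous automorphisms. If the infinitesimal action is inner on $\A_{\hbar,\lambda}$, it is inner on the completion.
\end{proposition}

\begin{proof}
The filtration preserving automorphisms form a complex algebraic group, embedded in the general linear group of a filtration step containing the generators. On this group \eqref{eq:functorial} holds with locally uniform $C$. So its action is continuous, and every orbit map is a locally uniform limit of holomorphic maps. The homomorphism from $H$ to this group is continuous and hence smooth. The last assertion follows from the continuity of the product.
\end{proof}

For $\hbar\in\Omega$ this transports to an action on $(\Hol(X),\star_\hbar)$, which in general depends on $\hbar$.

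\subsection{Equivalence classes}\label{sec:classes}

Let $X$ be smooth, irreducible and symplectic. Varying $\lambda$ in a direction $v\in\C^k$ gives a first order deformation of the Poisson algebra $P$. By smoothness its commutative product can be trivialized. The variation of the bracket then defines a class $\mathrm{KS}(v)$ in the second Poisson cohomology, which is $H^2(X,\C)$. Up to sign it is the derivative of the class of the symplectic form. In Section~\ref{sec:resolutions} the map $\mathrm{KS}$ is thus an isomorphism.

\begin{theorem}
Assume that $\mathrm{KS}$ is surjective. Then every formal star product on $P$ for the given bracket is equivalent to a differential one which is the asymptotic expansion of a family of Fréchet algebra structures on $\Hol(X)$, holomorphic on $\C\setminus(-\infty,0]$. The members of this family are isomorphic to algebras $\widehat\A_{\hbar,\lambda(\hbar)}$.
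\end{theorem}

\begin{proof}
Substituting a formal path $\lambda(\hbar)\in\hbar\C[[\hbar]]^k$ into $\star'_{\hbar,\lambda}$ gives a star product with tempered coefficients. We first show, by the usual obstruction argument, that every equivalence class arises in this way.

Suppose that after an equivalence such a product agrees with the given one up to order $r\ge1$. For $r=1$ this holds by \cite{hkr}. The difference in order $r+1$ is a Hochschild cocycle. By the Jacobi identity its antisymmetric part $\beta$ is a Poisson cocycle. Adding $\hbar^rv$ to $\lambda(\hbar)$ changes the product in order $r$ by a coboundary. Once this is removed, the class of $\beta$ has changed by a fixed nonzero multiple of $\mathrm{KS}(v)$. So we can make $\beta$ exact. It is then removed by an equivalence $\exp(\hbar^r\xi)$ with a vector field $\xi$. What remains in order $r+1$ is symmetric and hence a coboundary. The corrections converge $\hbar$-adically.

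By the Borel--Ritt theorem the formal path is the asymptotic expansion of a holomorphic function on the slit plane. Substitute this function into $\star'_{\hbar,\lambda}$. Since \eqref{eq:gevrey} holds locally uniformly in $\lambda$, with coefficients holomorphic in $\lambda$, the resulting family has the required asymptotic expansion for all $f,g\in\Hol(X)$. Theorem~\ref{thm:gauge} makes it differential.
\end{proof}

If the path $\lambda(\hbar)$ converges, the proof of Theorem~\ref{thm:first} applies with the disks $|\hbar|\le\epsilon/N$. In that case the family is again the Borel sum of its expansion, for small $\hbar>0$.

\subsection{The singularity at $\hbar=0$}

As on the disk \cite{bw}, the excluded values of $\hbar$ accumulate at $0$. Hence our products are not holomorphic deformations around $0$ in the sense of \cite{ps}. The first version does not raise degrees. We show that no other product with this property avoids the singularity, even on flat space.

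\begin{theorem}
Let $\sum\hbar^rC_r$ be a star product for the canonical bracket on $\C^{2n}$. Assume that the $C_r$ are continuous on $\Hol(\C^{2n})$, not necessarily differential, and map polynomials to polynomials with $\deg C_r(f,g)\le\deg f+\deg g$. Then there is no $\hbar_0\ne0$ such that $\sum\hbar_0^rC_r(f,g)$ converges locally uniformly for all entire $f$ and $g$.
\end{theorem}

\begin{proof}
Suppose there is one. By the Banach--Steinhaus theorem the maps $\hbar_0^rC_r$ are equicontinuous. Hence so are the products for $|\hbar|\le|\hbar_0|/2$.

In this proof $|\alpha|$ is the ordinary length. Let $W\subseteq P\otimes P$ be the subspace of total degree at most $N$, of dimension $d=\binom{N+4n}{4n}$. Put $\Theta(a\otimes b)h=a\star h\star b$. We have $\{x_i,\cdot\,\}=\pm\partial_{i'}$ for a permutation $i\mapsto i'$, which we extend to multiindices. For $|\alpha|+|\beta|\le N$ let $\ell_{\beta\alpha}(D)$ be the coefficient of $x^\beta$ in $D(x^{\alpha'})$. Let $\Delta(\hbar)$ be the determinant of the $d$ functionals $\ell_{\beta\alpha}\circ\Theta$ on the monomial basis of $W$. Its entries are bounded by $C^N$ for $|\hbar|\le|\hbar_0|/2$. So there $|\Delta(\hbar)|\le d!\,C^{Nd}\le C_1^{Nd}$.

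We compute the lowest Taylor coefficient of $\Delta$. Equip $(P\otimes P)[[\hbar]]$ with $\star$ on the first factor and its opposite on the second, so that $\Theta$ is a homomorphism. Put $\xi_i=x_i\otimes1-1\otimes x_i$. By the degree condition, the ordered star monomials $(x\otimes1)^{\star\beta}\star\xi^{\star\alpha}$ with $|\alpha|+|\beta|\le N$ lie in $W[[\hbar]]$. Their matrix with respect to the monomial basis has determinant $\pm1+O(\hbar)$. Their images under $\Theta$ are
\[
\pm(\I\hbar)^{|\alpha|}\big(x^\beta\partial^{\alpha'}+O(\hbar)\big).
\]
The matrix of the $\ell_{\beta\alpha}$ on the operators $x^\beta\partial^{\alpha'}$ is triangular with diagonal entries $\alpha!$. Thus $\Delta$ vanishes to order $\sum|\alpha|\le Nd$, and its leading coefficient has modulus $\prod\alpha!$. Here sum and product run over all pairs $(\beta,\alpha)$.

Cauchy's estimate gives $\prod\alpha!\le C_2^{Nd}$. But a proportion of the pairs which is bounded below independently of $N$ has $\alpha_1\ge N/2$. Hence $\log\prod\alpha!\ge cNd\log N$ for large $N$, a contradiction.
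\end{proof}

\subsection{Positive functionals and their GNS construction}

Let $\A$ be Hermitian and let $\hbar$ and $\lambda$ be real. Then $\widehat\A_{\hbar,\lambda}$ is a Fréchet $^*$-algebra.

\begin{proposition}
In the GNS representation of a continuous positive functional $\varphi$ on $\widehat\A_{\hbar,\lambda}$, every Hermitian element $a$ of filtration degree at most $\delta$ is essentially self-adjoint.
\end{proposition}

\begin{proof}
For $b\in\A_{\hbar,\lambda}$ and $j\ge1$, the element $b^*a^{2j}b$ is a combination of words of degree at most $2j\delta+c$, with coefficients of total modulus at most $C^j$. Continuity gives $\varphi(b^*a^{2j}b)\le C_1^j(2j)!$. So the classes of these $b$ are analytic vectors for $a$. They are dense, and Nelson's theorem applies.
\end{proof}

In the situation of Section~\ref{sec:reduction}, with $K\subseteq\mathrm U(n)$ and $\hbar>0$, such functionals come from the Bargmann--Fock space. The algebra $\A_{\hbar,\lambda}$ acts on the polynomials $\psi$ satisfying $\hat\mu(\xi)\psi=\lambda(\xi)\psi$ for all $\xi$. A word of degree $N$ involves at most $N$ creation and annihilation operators, so it maps $\psi$ to a vector of norm at most $C^{N+1}\sqrt{N!}$. Since $\delta=2$, the vector functional of every such $\psi$ extends to a continuous positive functional on the completion.

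\end{document}
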